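\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bc}{\bar c}
\newcommand{\bP}{\bar\Phi}

\begin{document}

\title{\textbf{How Much Asymmetry Can the U-Shape of Policy Polarization Withstand?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{Denter} shows that policy polarization is U-shaped in ideological polarization when two office- and policy-motivated parties are evenly matched, or nearly so. I study his model with advantages of any size. The game is dominance solvable for all parameter values, so its equilibrium is unique even in mixed strategies. Policy polarization has a single trough whenever the expected electoral advantage never exceeds one standard deviation of the electoral shock. The constant one is optimal: beyond it, policy polarization can rise and then fall. When valence and ideology favor the same party, the condition is necessary and sufficient for a single trough at all levels of office rents and uncertainty. For evenly matched parties, the U-shape extends from normal to log-concave shocks.
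\end{abstract}

\noindent\emph{JEL Codes}: C72, D72, D78

\noindent\emph{Keywords}: electoral competition, polarization, valence, ideology, dominance solvability

\newpage
\section{Introduction}

A society that becomes more divided over ideology need not be offered more divergent policies. Deeper divisions make defeat more painful, which pushes parties toward the center. They also make votes less responsive to policy, which frees parties to follow their own tastes. \citet{Denter} shows that the first force prevails at low levels of ideological polarization and the second at high levels. The result is a U-shaped relationship between the two kinds of polarization.

His theorem concerns the symmetric equilibrium of a symmetric game with normal shocks and enough valence uncertainty. A continuity argument shows that an interior minimum persists under sufficiently small asymmetries. Many elections, however, have a clear favorite. Is the equilibrium then still unique? Does the U-shape hold for every advantage, and if not, where does it end?

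Proposition~\ref{prop:unique} answers the first question. Iterated deletion of strictly dominated strategies leaves a single pair of platforms. This requires no symmetry and no lower bound on uncertainty, and it holds for any smooth log-concave shock with full support. Proposition~\ref{prop:logconcave} then removes normality from the symmetric U-shape.

The main result is Proposition~\ref{prop:main}. Suppose that the favorite's expected advantage never exceeds one standard deviation of the electoral shock. Equivalently, with identical platforms the favorite would never win with probability above $\Phi(1)\approx0.84$. Then policy polarization never falls once it has begun to rise. Proposition~\ref{prop:interior} gives an explicit condition under which both the falling and the rising branch are present.

Proposition~\ref{prop:sharp} shows that the U-shape does not hold for all advantages, and that one standard deviation is the best possible bound. If valence and ideology favor the same party, the characterization is exact. In the remaining configurations, I bound the critical advantage from both sides but do not determine it. Finally, Proposition~\ref{prop:front} shows that an advantage of any size moves both platforms toward the favorite's ideal policy.

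\paragraph{Literature:}
The model, the two opposing forces, and the symmetric U-shape are due to \citet{Denter}. His Propositions 2--4 are the strongest earlier results on this question that I know of. The model combines policy-motivated parties \citep{Wittman,Calvert} with fixed positions on a second issue \citep{KP,BvW}.

The paper also relates to work on existence and uniqueness of electoral equilibrium, surveyed by \citet{Duggan}. Using log-concavity to obtain single-peaked payoffs is standard in that literature. \citet{Saporiti} proves uniqueness when the median voter's position is uncertain and parties value office equally. \citet{RZ} obtain comparative statics under assumptions that make best responses increasing. In the present game, best responses need not be monotone. I rely instead on the link between dominance solvability and iterated best responses studied by \citet{Moulin}. The extension to log-concave shocks applies a theorem of \citet{Ball}, which generalizes one of \citet{Busemann}.

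A third strand asks whether the stronger candidate is the more moderate one, as in \citet{Groseclose}. The idea that an advantage instead allows a policy-motivated candidate to move outward when valence is uncertain goes back at least to \citet{LR}. \citet{Denter} establishes this effect in the present model, and Proposition~\ref{prop:front} makes his comparative statics global.

\bigskip
Section~\ref{sec:model} describes the game. Section~\ref{sec:results} contains the results on uniqueness and on the shape of policy polarization. Section~\ref{sec:large} turns to large advantages, and Section~\ref{sec:conclusion} states what remains open. The proofs are in the Appendix.

\section{Model}\label{sec:model}

I use the model of \citet{Denter}. Parties $L$ and $R$ have fixed ideologies $i_L=0$ and $i_R=1$, and ideal policies $\hat p_L=0$ and $\hat p_R=1$. They simultaneously choose platforms $p_L,p_R\in\mathbb R$. A voter with ideology $\hat i_V$ evaluates party $j$ at
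\[
-w(\hat i_V-i_j)^2-(\tfrac12-p_j)^2,
\]
adds a valence term $v$ for party $R$, and elects the party she prefers. The weight $w\ge0$ measures \emph{ideological polarization}. Party $j$ obtains $V-(\hat p_j-p_j)^2$ if it wins, where $V>0$, and $-w-(\hat p_j-p_{-j})^2$ if it loses. \emph{Policy polarization} is the equilibrium distance $\Delta(w)=|p_R^*-p_L^*|$.

The parties observe neither $v$ nor $\hat i_V$. Party $L$ wins if
\[
\varepsilon_w:=v+w(2\hat i_V-1)<(p_R-\tfrac12)^2-(p_L-\tfrac12)^2 .
\]
Except in Propositions~\ref{prop:unique} and~\ref{prop:logconcave}, $v\sim\mathcal N(\mu_v,\sigma_v^2)$ and $\hat i_V\sim\mathcal N(\mu_i,\sigma_i^2)$ are independent, with $\sigma_v,\sigma_i>0$. The electoral shock $\varepsilon_w$ then has mean and standard deviation
\[
m(w)=\mu_v+w(2\mu_i-1),\qquad \sigma(w)=\sqrt{\sigma_v^2+4w^2\sigma_i^2}.
\]
I write $\Phi$ and $\phi$ for the standard normal distribution function and density.

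Party $R$'s \emph{standardized advantages} in valence and ideology are
\[
a_v=\frac{\mu_v}{\sigma_v},\qquad a_i=\frac{\mu_i-\frac12}{\sigma_i}.
\]
They are \emph{aligned} if $a_va_i>0$ and \emph{opposed} if $a_va_i<0$. Define $\theta\in[0,\pi/2)$ by $\tan\theta=2w\sigma_i/\sigma_v$. The overall standardized advantage is $\zeta=m/\sigma=a_v\cos\theta+a_i\sin\theta$, and hence
\[
\zeta^*:=\sup_{w\ge0}\frac{|m(w)|}{\sigma(w)}=
\begin{cases}
\sqrt{a_v^2+a_i^2}&\text{if }a_va_i\ge0,\\
\max\{|a_v|,|a_i|\}&\text{if }a_va_i<0.
\end{cases}
\]

I call $\Delta$ \emph{single-troughed} if, for some $\tilde w\in[0,\infty]$, it is strictly decreasing for $w<\tilde w$ and strictly increasing for $w>\tilde w$. It is \emph{U-shaped} if in addition $0<\tilde w<\infty$.

\paragraph{Discussion of Assumptions:}
Denter's baseline imposes $a_v=a_i=0$ and $\sigma_v>\sqrt{32/3125}$. I drop both restrictions. The first two propositions also replace normality with a weaker condition:
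\begin{itemize}
\item[(LC)] For every $w\ge0$, the shock $\varepsilon_w$ has a positive, continuously differentiable, log-concave density on $\mathbb R$.
\end{itemize}
I retain the assumption that the voter's ideal policy is known. Mixed strategies are required to yield finite expected payoffs.

\section{Ideological and Policy Polarization}\label{sec:results}

Before studying $\Delta$, one needs to know that it is well defined. When its rival becomes more extreme, a party is more likely to win, which invites it to move outward. It also has more to lose, which invites it to move inward. Either effect may dominate, but they never sustain more than one outcome.

\begin{prop}\label{prop:unique}
Assume (LC). For every $V>0$ and $w\ge0$, exactly one pair of platforms survives iterated deletion of strictly dominated strategies. It is the unique Nash equilibrium, in pure or mixed strategies, and $0<p_L^*<\frac12<p_R^*<1$.
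\end{prop}

If the parties are evenly matched, the equilibrium is therefore symmetric. It then depends on the shock only through its density at zero. The reciprocal of this density is convex in $w$, whereas the stake $V+w$ is linear. This is what produces the U-shape.

\begin{prop}\label{prop:logconcave}
Assume (LC), and let $(v,\hat i_V-\frac12)$ have an even log-concave density on $\mathbb R^2$. Then $\Delta$ is quasi-convex, and it can be constant on an interval only at its minimum. If, moreover, $v$ and $\hat i_V$ are independent with continuously differentiable densities, then $\Delta$ first strictly decreases, attains its minimum on a compact subinterval of $(0,\infty)$, possibly a point, and then strictly increases.
\end{prop}

Now return to normal shocks and let the parties be unequal. A third force appears, because a change in $w$ also changes how close the race is. The main result says that this force cannot create a hump as long as the advantage stays within one standard deviation.

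\begin{prop}\label{prop:main}
Let $\zeta^*\le1$. Then, for all $V,\sigma_v,\sigma_i>0$, policy polarization is single-troughed. More precisely, $\Delta$ is smooth, and $\Delta''(w)>0$ at every $w>0$ with $\Delta'(w)=0$.
\end{prop}

The third force can still push the trough to the boundary. Whether it does depends on the product of the two advantages.

\begin{prop}\label{prop:interior}
Let $\zeta^*\le1$ and
\[
P=\min\left\{\frac{\sigma_v}{2\sigma_i(V+1)},\ \frac{2\sigma_iV}{\sigma_v}\right\}.
\]
If $-3P<a_va_i<P$, then $\Delta$ is U-shaped. In particular, if $a_va_i=0$, it is U-shaped for all $V,\sigma_v,\sigma_i>0$. If $a_va_i\neq0$, there are $V,\sigma_v,\sigma_i>0$ for which it is strictly increasing.
\end{prop}

Thus a pure valence advantage with $|\mu_v|\le\sigma_v$ always preserves the U-shape, and so does a pure ideological advantage with $|\mu_i-\frac12|\le\sigma_i$. The proposition also covers the example $\mu_i=-\mu_v=V=\sigma_i=\sigma_v=1$, which \citet{Denter} solves numerically. There $\zeta^*=1$, $a_va_i=-\frac12$, and $P=\frac14$.

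\section{Large Asymmetries and the Frontrunner}\label{sec:large}

To see why one standard deviation is critical, suppose that office rents are large, so that both platforms are near the center. The first-order conditions then give $\Delta\approx\sigma/[2(V+w)\phi(m/\sigma)]$. For given $m$, this increases in $\sigma$ if $|m|<\sigma$ and decreases in $\sigma$ if $|m|>\sigma$. In a lopsided race, additional noise makes a tie more likely and therefore disciplines the parties. The next result shows that this reversal can destroy the U-shape.

\begin{prop}\label{prop:sharp}
Fix $(a_v,a_i)$ and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $a_va_i>0$ and $a_v^2+a_i^2>1$;
\item[(ii)] $a_va_i<0$ and $a_v^2+a_i^2>\pi/(4-\pi)$;
\item[(iii)] $a_va_i=0$ and $\zeta^*>9/4$.
\end{itemize}
Then there are $V,\sigma_v,\sigma_i>0$ and $w_1<w_2<w_3$ with $\Delta(w_2)>\max\{\Delta(w_1),\Delta(w_3)\}$. Consequently, the constant $1$ in Proposition~\ref{prop:main} is optimal. For aligned advantages, $\Delta$ is single-troughed for all $V,\sigma_v,\sigma_i>0$ if and only if $a_v^2+a_i^2\le1$.
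\end{prop}

The examples can be chosen with $\sigma_v$ arbitrarily large, so they satisfy Denter's bound on valence uncertainty. As a numerical illustration, take $V=100$, $\mu_v=\sigma_v=1$, $\mu_i=0.505$, and $\sigma_i=0.005$. Then $\Delta(0)\approx0.020$ and $\Delta(100)\approx0.023$, while $\Delta$ returns to about $0.020$ as $w\to\infty$.

The direction in which an advantage moves the platforms, by contrast, does not depend on its size.

\begin{prop}\label{prop:front}
For all parameter values, $p_L^*$ and $p_R^*$ strictly increase in $\mu_v$ and, if $w>0$, in $\mu_i$. Party $R$ is the more extreme party if and only if $m(w)>0$, which holds if and only if $R$ is the more likely winner.
\end{prop}

The first statement extends the local comparative statics in Denter's Proposition 4. The second recovers his Proposition 6 for what is now known to be the only equilibrium.

\section{Conclusion}\label{sec:conclusion}

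Denter's model has a unique prediction for all parameter values. Policy polarization has a single trough whenever the favorite's expected advantage stays within one standard deviation, and this bound cannot be raised. A U-shape should therefore be looked for in reasonably competitive elections. Where one party dominates on both valence and ideology, the same model can produce a hump.

For aligned advantages, the boundary found here is exact. I have not determined it in the other cases. Opposed advantages with $\zeta^*>1$ and $a_v^2+a_i^2\le\pi/(4-\pi)$ remain open, as does a single advantage of between $1$ and $9/4$ standard deviations.

\appendix
\section{Mathematical Appendix}

Throughout, $x=1-2p_L$, $y=2p_R-1$, and $S=V+w$. A bar denotes the complement to one, as in $\bx=1-x$ and $\bP=1-\Phi$.

\subsection{Proof of Proposition \ref{prop:unique}}

\paragraph{Best responses:}
Let $F$ and $f$ be the distribution function and density of $\varepsilon_w$. Up to a term that does not depend on $x$, party $L$'s payoff is
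\[
F\Big(\frac{y^2-x^2}{4}\Big)A,\qquad A=S+\frac{(1+y)^2-\bx^2}{4}.
\]
Any $x<0$ is strictly dominated by $-x$, and any $x>1$ by $1$. The same holds for $R$, so let $x,y\in[0,1]$.

Because $f$ is log-concave, $H_L=F/f$ is nondecreasing and $H_R=\bar F/f$ is nonincreasing \citep{BB}. Both are evaluated at $(y^2-x^2)/4$ unless stated otherwise. Define
\[
\alpha(x,y)=\frac{xA}{\bx}=\frac{Sx}{\bx}+\frac{x(x+y)}4\Big(1+\frac{1+y}{\bx}\Big).
\]
Its partial derivatives are $\alpha_1=A/\bx^2+x/2$ and $\alpha_2=x(1+y)/(2\bx)$. The derivative of $L$'s payoff has the sign of $H_L-\alpha(x,y)$. This expression is strictly decreasing in $x$, positive at $0$, and negative near $1$. So the payoff is strictly single-peaked, with a continuously differentiable peak $b_L(y)\in(0,1)$ that solves $\alpha(x,y)=H_L$. Likewise, $b_R(x)$ solves $\alpha(y,x)=H_R$.

Since $2A>y+x-x^2/2$ and $2-\frac52x+x^2\ge1.9\,\bx$,
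\begin{equation}\label{eq:ratio}
\frac{\alpha_2}{\alpha_1}=\frac{x\bx(1+y)}{2A+x\bx^2}<\frac1{1.9}.
\end{equation}
At $x=b_L(y)$, implicit differentiation gives $b_L'=(yH_L'-2\alpha_2)/(xH_L'+2\alpha_1)$. Therefore
\begin{equation}\label{eq:slopes}
b_L'>-\frac1{1.9},\qquad xb_L'<y,\qquad b_L'\le H_L'\le1+\frac{H_L}{H_R}.
\end{equation}
The last chain uses $2\alpha_1>y$, $H_L'=1-Ff'/f^2$, and $-f'/f^2\le1/\bar F$, which restates $H_R'\le0$. The mirror images of these bounds hold for $b_R$.

\paragraph{Iterated deletion:}
Put $X_0=Y_0=[0,1]$, $X_{k+1}=b_L(Y_k)$, and $Y_{k+1}=b_R(X_k)$. These are nested compact intervals. Against $Y_k$, any $x\in[0,1]$ outside $X_{k+1}$ is strictly dominated by the nearest point of $X_{k+1}$, and similarly for $R$. The intersections $X=[x_0,x_1]$ and $Y=[y_0,y_1]$ satisfy $X=b_L(Y)$ and $Y=b_R(X)$. It suffices to show that they are points. These points then form an equilibrium, and no equilibrium puts weight on deleted strategies.

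Suppose not. Then both intervals are nondegenerate. Choose $y^0,y^1\in Y$ and $x^0,x^1\in X$ with $b_L(y^k)=x_k$ and $b_R(x^k)=y_k$. Integrating \eqref{eq:slopes} gives
\[
y^0<y^1\ \Rightarrow\ x_1^2-x_0^2<y_1^2-y_0^2,\qquad
y^1<y^0\ \Rightarrow\ 1.9\,(x_1-x_0)<y^0-y^1,
\]
and the same with the parties exchanged. So $y^1-y^0$ and $x^1-x^0$ cannot have the same sign. Relabeling the parties if necessary, let $y^0<y^1$ and $x^1<x^0$. Then $x_1-x^1>1.9\,(y_1-y_0)$.

Apply the mean value theorem between $y^1$ and the last point of $[y^0,y^1]$ at which $b_L=x^1$. This yields $y\in Y$ with $x:=b_L(y)\ge x^1$ and $b_L'(y)>1.9$. By \eqref{eq:slopes}, $x<0.53y$ and $H_L>0.9H_R$. Hence
\[
\alpha(x,y)>0.9\,H_R\Big(\frac{y^2-x^2}4\Big)\ge0.9\,H_R\Big(\frac{y_1^2-(x^1)^2}4\Big)=0.9\,\alpha(y_1,x^1)\ge0.9\,\alpha(y,0).
\]
But $x<0.53y$ implies $x/\bx<0.9\,y/\by$ and $x(x+y)<0.811y^2$. It also implies $(1+y)/\bx\le1.1/\by$, because $y^2-0.583y+0.1>0$. As $0.811\cdot1.1<0.9$, we obtain $\alpha(x,y)<0.9\,\alpha(y,0)$, a contradiction. \qed

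\subsection{Proof of Proposition \ref{prop:logconcave}}

Let $f_w$ be the density of $\varepsilon_w$. The game is symmetric, so its unique equilibrium has $x=y=\Delta$, where
\[
\frac{\Delta(V+w+\Delta)}{1-\Delta}=\eta(w):=\frac1{2f_w(0)}.
\]
The theorem of \citet{Ball} states that, for an even log-concave density $\varphi$ on $\mathbb R^2$, the map $\xi\mapsto\big(\int_{\mathbb R}\varphi(r\xi)\,dr\big)^{-1}$ is a norm. Apply it to the density of $(v,\iota)$, where $\iota=2\hat i_V-1$. Since $f_w(0)=\int\varphi(-wr,r)\,dr$, the function $\eta$ is convex and continuous.

For $c\in(0,1)$, the difference $\Delta(w)-c$ has the sign of the convex function
\begin{equation}\label{eq:level}
w\mapsto\eta(w)-c(V+w+c)/\bc .
\end{equation}
So the sublevel sets of $\Delta$ are intervals. A convex function that vanishes on an interval is nonnegative, so $\Delta$ can be flat only at its minimum.

Now let $v$ and $\iota$ be independent. Their densities $f_v$ and $f_\iota$ are bounded and have derivative zero at zero. By dominated convergence, $f_w(0)=\mathbb E f_v(w\iota)=f_v(0)+o(w)$ as $w\to0$, and $wf_w(0)=\mathbb Ef_\iota(v/w)=f_\iota(0)+o(1/w)$ as $w\to\infty$. Thus $\eta(w)=\eta(0)+o(w)$ near zero and $\eta(w)=\eta_\infty w+o(1)$ at infinity, with $\eta_\infty>0$.

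Taking $c=\Delta(0)$ in \eqref{eq:level} gives $\Delta(w)<\Delta(0)$ for small $w>0$. Taking $c=\eta_\infty/(1+\eta_\infty)=\lim_{w\to\infty}\Delta(w)$ gives $\Delta(w)<c$ for large $w$. The minimizers therefore form a compact interval in $(0,\infty)$. \qed

\subsection{Proof of Proposition \ref{prop:main}}

I first compute an expression $E$ that has the sign of $\Delta''$ at a critical point. I then bound its coefficients and show that $E>0$.

\paragraph{Step 1: The equilibrium conditions.}
Let
\[
c=\Delta=\frac{x+y}2,\qquad d=\frac{y-x}2,\qquad U=S+c^2 .
\]
The parties' gains from winning are $A=U+c\bx=S+c(1+d)$ and $B=U+c\by=S+c(1-d)$. Let $\Phi(z)$ be $R$'s winning probability; from now on $\Phi$ and $\phi$ are evaluated at $z$. The function $M=\Phi/\phi$ satisfies $M'=1+zM>0$ and $M''=M+zM'$. Write $M_\pm=M(\pm z)$ and $D_\pm=M'(\pm z)=1\pm zM_\pm$. The equilibrium solves
\begin{equation}\label{eq:system}
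\frac{xA}{\bx}=\frac{Ux}{\bx}+cx=\sigma M_-,\qquad
\frac{yB}{\by}=\frac{Uy}{\by}+cy=\sigma M_+,\qquad
\sigma z+cd=m .
\end{equation}

By \eqref{eq:ratio}, the Jacobian of $(\alpha(x,y),\alpha(y,x))$ has positive entries and a positive determinant. For fixed $S$ and $\sigma$, the first two equations thus give $\partial x/\partial z<0<\partial y/\partial z$. As $cd=(y^2-x^2)/4$, the left side of the third equation then has a positive derivative in $z$. So the system is nonsingular, and the unique equilibrium is smooth in the parameters.

Define
\[
\Lambda=\frac1{M_-}+\frac1{M_+},\quad \Gamma=\frac1{M_-}-\frac1{M_+},\quad \Pi=\frac1{M_-M_+},\quad Q=\frac{M_+}{M_-},\quad \psi=\frac{M_+-M_-}2 .
\]
Note that $\Phi M_-=\bP M_+=1/\Lambda$, $\Pi=\Lambda\phi$, and $\Gamma=2\psi\Pi$. Let $N=U+c\bx\by=S+c(c+\bx\by)$. Subtracting the first equation in \eqref{eq:system} from the second gives
\begin{equation}\label{eq:diff}
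\sigma\psi=dN/(\bx\by).
\end{equation}
Hence $d$, $z$, and $m$ have the same sign. Exchanging the parties reverses the signs of $a_v$ and $a_i$ and leaves $\Delta$ unchanged. At the point under study I may therefore assume $m\ge0$. Then $d\ge0$ and
\[
0\le z\le\zeta\le1,\qquad \nu:=\zeta-z=cd/\sigma .
\]
I will also use $N\le B\le A$ and the identities
\begin{equation}\label{eq:N}
c+\bx\by=\bc+xy,\qquad N-xA=\bx(S+c\bc),\qquad N-yB=\by(S+c\bc).
\end{equation}

\paragraph{Step 2: Derivatives.}
Except in Lemma~\ref{lem:normal}, primes now denote derivatives in $w$. With $\ell=\sigma'/\sigma$, we have
\[
w\ell=\sin^2\theta,\qquad w\theta'=\sin\theta\cos\theta,\qquad \sigma''=\sigma\theta'^2,\qquad m''=0 .
\]
Put $n=m'/\sigma-z\ell=\zeta'+\nu\ell$ and
\begin{gather*}
k_L=\frac U{\bx^2}+c(1+D_-),\qquad k_R=\frac U{\by^2}+c(1+D_+),\qquad G=\frac{\Phi}{\bx^2}+\frac{\bP}{\by^2},\\
k=\Phi k_L+\bP k_R=UG+2c,\qquad s=\frac ck\in(0,\tfrac12),\qquad \omega=\frac{\bP k_R}{k},\\
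g=z-\frac{\phi(k_R-k_L)}k,\qquad \gamma=zg,\qquad t=\frac\omega A+\frac{\bar\omega}B,\qquad \delta=\frac1\Lambda\Big(\frac1B-\frac1A\Big)=\frac{2cd}{AB\Lambda}.
\end{gather*}
Then $k_RM_-+k_LM_+=k/\phi$ and $k_LD_+-k_RD_-=gk/\phi$. Differentiating \eqref{eq:system} and substituting $\sigma z'=\sigma n-(cd)'$ gives
\begin{equation}\label{eq:first}
\begin{aligned}
J_Lc'-k_Ld'&=\sigma M_-(\ell-1/A)-\sigma D_-n,\\
J_Rc'+k_Rd'&=\sigma M_+(\ell-1/B)+\sigma D_+n,
\end{aligned}
\end{equation}
where
\[
J_L=\frac{2cx}{\bx}+x+\frac U{\bx^2}+c-dD_-,\qquad J_R=\frac{2cy}{\by}+y+\frac U{\by^2}+c+dD_+ .
\]
Both are positive, since $dD_-\le d<c$. Eliminating $d'$ shows that
\begin{equation}\label{eq:sign}
\Delta'\text{ has the sign of }\ \ell+gn-t .
\end{equation}

Now let $w>0$ be a critical point, and put $u=kd'/\sigma$. Multiply the second equation in \eqref{eq:first} by $\bP$ and subtract $\Phi$ times the first. Together with \eqref{eq:sign}, this gives
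\begin{equation}\label{eq:crit}
t=\ell+gn,\qquad n=u+\delta,\qquad z'=n-su=(1-s)u+\delta .
\end{equation}
Differentiating \eqref{eq:system} twice, and using $c'=0$ and $(\sigma z)''=-(cd)''$, yields
\begin{align*}
J_Lc''-k_Ld''&=\sigma\theta'^2(M_-+zD_-)+\sigma z'^2(M_--zD_-)+\frac{2d'}{\bx^2}-\frac{2Ud'^2}{\bx^3},\\
J_Rc''+k_Rd''&=\sigma\theta'^2(M_+-zD_+)+\sigma z'^2(M_++zD_+)-\frac{2d'}{\by^2}-\frac{2Ud'^2}{\by^3}.
\end{align*}
Add these with weights $k_R$ and $k_L$, and multiply by $\phi/(\sigma k)$. It follows that $\Delta''$ has the sign of
\begin{equation}\label{eq:E}
E=(1-\gamma)\theta'^2+(1+\gamma)z'^2+2eu-Ku^2,
\end{equation}
where
\[
e=\frac{\phi}{k^2}\Big(\frac{k_R}{\bx^2}-\frac{k_L}{\by^2}\Big),\qquad
K=\frac{2U\sigma\phi}{k^3}\Big(\frac{k_R}{\bx^3}+\frac{k_L}{\by^3}\Big).
\]
The hypothesis $\zeta^*\le1$ implies $a_v^2+a_i^2\le2$, and thus
\begin{equation}\label{eq:zeta}
\zeta'^2=(a_v^2+a_i^2-\zeta^2)\,\theta'^2\le(2-z^2)\,\theta'^2 .
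\end{equation}

Write $N_L=\bx^2k_L$ and $N_R=\by^2k_R$. If $z=0$, then $\gamma=e=\delta=0$, $u=\zeta'$, and $K=\frac4\pi(1-2s)xA/N_L\le\frac4\pi(1-s)^2$. Hence $E\ge\theta'^2-(\frac4\pi-1)\zeta'^2>0$. From now on let $z>0$.

\paragraph{Step 3: Rewriting the coefficients.}
Put $\lambda=\Gamma/z$ and
\[
\varrho=\frac{\phi\,(\by^{-2}-\bx^{-2})}{G\Gamma},\qquad \beta=1-\frac{z-g}\Gamma,\qquad C=\frac{2\Pi k_Lk_R}{k^2}=2\Lambda^2\omega\bar\omega,\qquad \Theta=\frac{\bc AB}{N_LN_R}.
\]
Since $\bx^2-\by^2=4d\bc$, equations \eqref{eq:diff} and \eqref{eq:system} give
\begin{equation}\label{eq:rho}
\frac1\varrho=\frac{\bx\by\,GN\Lambda}{2\bc\sigma}=\frac N{2\bc}\Big(\frac{\by}{xA}+\frac{\bx}{yB}\Big).
\end{equation}
From $\phi(k_R-k_L)=UG\Gamma\varrho+cz$ and $UG/k=1-2s$, we get
\begin{equation}\label{eq:g}
g=\frac z2\big[1+(1-2s)(1-2\lambda\varrho)\big],\qquad 1-\beta=(1-2s)\varrho+\frac s\lambda .
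\end{equation}
Next, $\omega=\bP+(z-g)/\Lambda$, so $\Lambda\omega=1/M_++\Gamma\bar\beta$ and $\Lambda\bar\omega=1/M_++\Gamma\beta$. Therefore
\begin{equation}\label{eq:C}
C=2\Pi+2\Gamma^2\beta\bar\beta=2\Pi+2(z-g)(\Gamma-z+g).
\end{equation}
Finally, substitute $k_L$ and $k_R$ into $e$, and the first equality of \eqref{eq:rho} into $K$:
\begin{equation}\label{eq:eK}
e=\frac{cGz(1-2\lambda\varrho)}{k^2}=\delta C\Theta\Big(\frac1{\lambda\varrho}-2\Big),\qquad
K=(1-2s)\varrho C\,\frac N{2\bc}\Big(\frac{\by}{N_L}+\frac{\bx}{N_R}\Big).
\end{equation}
None of the identities in Steps 2 and 3 requires $z\le1$.

\paragraph{Step 4: Bounds on the coefficients.}
The first lemma collects facts about the normal distribution. Its values at $z=1$ come from $\Phi(1)=0.84134\ldots$ and $\phi(1)=0.24197\ldots$.

\begin{lemma}\label{lem:normal}
For $0<z\le1$,
\begin{gather*}
\tfrac65\le\lambda\le\tfrac4\pi,\qquad \tfrac12\Lambda^2\le\tfrac53,\qquad 2\Pi\le1.274-0.388z^2,\qquad \psi\le1.411z,\\
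Q<5.4,\qquad \log Q\le\Lambda z,\qquad Q\le1+D_+ .
\end{gather*}
\end{lemma}

\begin{proof}
Here primes are derivatives in $z$. Direct differentiation gives
\[
\Lambda'=\Lambda(\Gamma-z),\quad 2\Gamma'=\Lambda^2+(\Gamma-z)^2-z^2,\quad \Pi'=\Pi(\Gamma-2z),\quad (\log Q)'=\Lambda,
\]
with $\Gamma(0)=0$ and $\Lambda(0)^2/2=2\Pi(0)=4/\pi$. As long as $\Gamma\ge z$, which holds near zero, $\Lambda$ increases and so $\Gamma\ge4z/\pi-z^3/6>z$. These inequalities therefore hold on all of $(0,1]$. Integrating $\Lambda'/\Lambda$ now gives $\frac12\Lambda^2\ge\frac4\pi[1+(\frac4\pi-1)z^2-\frac1{12}z^4]$. Hence
\[
\Gamma'\ge1.273-0.153z^2-0.107z^4>1,
\]
and another integration gives $\lambda\ge6/5$.

For the upper bound, write $\Gamma=\phi(2\Phi-1)/(\Phi\bP)$. The inequality of \citet{Polya} states that $4\Phi\bP\ge\exp(-2z^2/\pi)$. Moreover,
\[
2\Phi-1\le2\phi(0)z\,(1-z^2/6+z^4/40)\le2\phi(0)z\exp(-17z^2/120).
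\]
Since $2/\pi-1/2<17/120$, we obtain $\lambda\le8\phi(0)^2=4/\pi$. It follows that $2\Pi\le\frac4\pi\exp(-(1-\frac2\pi)z^2)$. This bound is convex in $z^2$, below $1.274$ at $z=0$, and below $0.886$ at $z=1$.

The functions $\Lambda$, $Q$, and $\psi/z=1+z^2/3+z^4/15+\cdots$ increase. Their values at $1$ are below $1.82$, $5.4$, and $1.411$. Monotonicity of $\Lambda$ also gives $\log Q\le\Lambda z$. Lastly, $Q=1+\Gamma M_+$, so $Q\le1+D_+$ is equivalent to $\Gamma-z\le1/M_+$. The left side increases and is below $0.24$ at $z=1$. The right side decreases and is above $0.28$ at $z=1$.
\end{proof}

Let $\gamma_-=\max\{0,-\gamma\}$ and
\[
j=1-St\in(0,1),\qquad b=jt,\qquad K^*=1.3+0.15z^2-1.4\gamma_- .
\]

\begin{lemma}\label{lem:bounds}
In any equilibrium with $0<z\le1$:
\begin{itemize}
\item[(a)] $xy/c\le\varrho\le c/(c+\bx\by)$, \ $0.7\le\bx\by G\le1$, \ and $-0.274z\le g<z$;
\item[(b)] $d<1/4$, \ $\delta\le0.4zb$, \ and $\nu=\psi c\bx\by/N\le1.411z\bar\varrho j$;
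\item[(c)] $K\le(1-2s)\varrho C$, \ $C\le5/3$, \ $\varrho C\le K^*$, \ and $1<K^*\le1.45$;
\item[(d)] $\Theta\le\max\{\bc,2/3\}$ \ and \ $-e\le K^*\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:N}, $xA<yB$. Since $Q=(\bx/\by)\cdot yB/(xA)$, we have $1<\bx/\by<Q$. The expression $\bx\by G=\Phi\by/\bx+\bP\bx/\by$ is convex in $\bx/\by$ and equals one at $1$ and at $Q$. So it is at most one. It is at least $2\sqrt{\Phi\bP}>0.7$.

From \eqref{eq:rho} and $N\le B\le A$, we get $1/\varrho\le(x\bx+y\by)/(2\bc xy)\le c/(xy)$. Let $\Sigma=1/(xA)+1/(yB)$. Then \eqref{eq:rho} and \eqref{eq:N} give
\[
\frac1\varrho-1=\frac{\bx\by(S+c\bc)}{2\bc}\,\Sigma,\qquad \frac1\varrho\le\frac N2\,\Sigma,
\]
where the inequality uses $\by<\bx$ and $xA<yB$. Dividing, and using $c+\bx\by\ge\bc$,
\[
\bar\varrho\ge\frac{\bx\by(S+c\bc)}{\bc N}\ge\frac{\bx\by}{c+\bx\by}.
\]
In particular $0<\varrho<1$. So $0<\beta<1$ by \eqref{eq:g}, that is, $z-\Gamma<g<z$.

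(b) We have $y\bx=c\bc+d^2+d$ and $x\by=c\bc+d^2-d$, with $c\bc\le1/4$. Thus
\[
Q=\frac{y\bx}{x\by}\cdot\frac BA\ge\Big(\frac{1+2d}{1-2d}\Big)^2\frac{1-d}{1+d}.
\]
The right side equals $5.4$ at $d=1/4$. Its logarithm is $6d+10d^3+\frac{126}5d^5+\cdots$, with positive coefficients. Hence $d<1/4$. On $[0,1/4]$, the function $(6+10d^2+25d^4)(1-d)$ decreases and stays above $5$. So $\Lambda z\ge\log Q\ge5d/(1-d)$.

Since $1/A\le t\le1/B$, we have $b\ge c(1-d)/(AB)$, and $\delta\le0.4zb$ follows. The formula for $\nu$ is \eqref{eq:diff}. The bound on $\nu$ follows from (a) and $j\ge1-S/N=c(c+\bx\by)/N$.

(c) Clearly $N_L\ge N$. Also $N_R\ge N$, because $1+D_+\ge Q>\bx/\by$. So \eqref{eq:eK} gives $K\le(1-2s)\varrho C$. Further, $C\le\Lambda^2/2\le5/3$. The range of $K^*$ follows from $\gamma_-\le0.274z^2$.

If $g<0$, then \eqref{eq:C} and Lemma~\ref{lem:normal} give
\[
C\le2\Pi+2(z-g)\big((\tfrac4\pi-1)z+g\big)\le1.274+0.159z^2-1.45\gamma_-\le K^* .
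\]
Let $g\ge0$. By $U\ge c^2$ and (a), $s\le1/(cG+2)\le\bar\varrho/0.7$. So $\beta=\bar\varrho+s(2\varrho-1/\lambda)\le3\bar\varrho$, and
\[
\varrho C\le(1-\beta/3)\,(1.274-0.388z^2+3.243z^2\beta\bar\beta).
\]
This bound is affine in $z^2$ and below $1.3$ at $z=0$. At $z=1$ it is at most $(1-\beta/3)(1.41+0.65\beta)<1.45$. Hence $\varrho C\le K^*$.

(d) We have $(1+D_-)(1+D_+)=4+z(2\Gamma-z)/\Pi\ge4$. By the Cauchy--Schwarz inequality, $N_LN_R\ge[S+c(c+2\bx\by)]^2$. As $d<1/4$,
\[
c+2\bx\by=1-\bc+2\bc^2-2d^2\ge\tfrac38+\bc .
\]
Together with $AB\le(S+c)^2$, this gives $\Theta\le\max\{\bc,\ \bc/(\frac38+\bc)^2\}\le\max\{\bc,\frac23\}$.

If $\varrho\le1/2$, then \eqref{eq:eK} gives $-e\le\frac53(2-\frac\pi2)\delta<\delta$. If $\varrho>1/2$, then $\varrho\le c/\bc$ implies $\bc<2/3$. Using $2-1/(\lambda\varrho)\le\lambda\varrho$, we get $-e\le\frac23\lambda\varrho C\delta\le K^*\delta$.
\end{proof}

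\paragraph{Step 5: Constraints at a critical point.}
Since $S>w$ and $t=\ell+gn$,
\begin{equation}\label{eq:j}
j\le1-wt=\cos^2\theta-gnw,\qquad\text{so}\qquad j\ell\le\tfrac12\theta'+\max\{0,-gn\}.
\end{equation}
Expanding $b\le t-wt^2$ and dropping the term $-wg^2n^2$ gives
\begin{equation}\label{eq:b}
b\le\tfrac12\theta'\sin2\theta+gn\cos2\theta,\qquad\text{so}\qquad b^2\le\tfrac14\theta'^2+g^2n^2 .
\end{equation}
If $\zeta'<0$, then at least one of the following holds:
\begin{itemize}
\item[(I)] $\zeta'^2\le(1-z^2)\theta'^2$;
\item[(II)] $n<-z\ell$ \ and \ $z\cos\theta+(|n|/\theta')\sin\theta\le1$.
\end{itemize}
Indeed, (I) holds if $a_v^2+a_i^2\le1$. Otherwise the advantages are opposed, and $\zeta'<0$ forces $a_v>0>a_i$. Then $m'<0$, so $\zeta'\le n<-z\ell$. The rest of (II) follows from $\zeta\cos\theta-(\zeta'/\theta')\sin\theta=a_v\le1$.

\paragraph{Step 6: The sign of $E$.}
By Lemma~\ref{lem:bounds}(a), $|\gamma|<1$. By \eqref{eq:g}, \eqref{eq:eK}, and the two lemmas:
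\begin{itemize}
\item if $e>0$, then $g>z/2$, $\varrho<5/12$, and $K\le0.7(1-2s)$;
\item if $e\le0$, then $|g|\le z/2$, $\varrho\ge\pi/8$, and $K\le K^*(1-2s)$.
\end{itemize}

\medskip\noindent\emph{Case 1: $e>0$ and $u\ge0$.}
Here $z'\ge(1-s)u\ge0$, so $Ku^2\le0.7z'^2$ and $E>0$.

\medskip\noindent\emph{Case 2: $e>0$ and $u<0$.}
By \eqref{eq:crit}, $-\zeta'=(1+\nu g)|u|+h$, where $h=\nu(t-g\delta)-\delta$. From $\omega=\bP+(z-g)/\Lambda$ and \eqref{eq:system},
\[
t-g\delta=\frac{\bP}A+\frac\Phi B-z\delta,\qquad
\nu\Big(\frac{\bP}A+\frac\Phi B\Big)=\frac\delta2\Big(\frac{\by}y+\frac{\bx}x\Big)=\delta\Big(\frac c{xy}-1\Big).
\]
Since $z\nu\le z(1-z)\le1/4$, it follows that $h\ge\delta(1/\varrho-9/4)$. On the other hand, \eqref{eq:eK} gives $e\le\frac{25}{18}\delta(1/\varrho-12/5)$. Thus $0<e\le1.4h$ and $-\zeta'\ge|u|+h>0$.

Under (I), $(1-\gamma)\theta'^2\ge\zeta'^2$, and therefore
\[
E\ge(|u|+h)^2-2.8h|u|-0.7u^2=0.3u^2-0.8h|u|+h^2>0 .
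\]

Under (II), I need a second bound on $e$. By \eqref{eq:system}, $y/x\le Q<5.4$. So $xy\ge c^2/2$, and $1-2\lambda\varrho\le\bc$ by Lemma~\ref{lem:bounds}(a). Also $U+c/G\ge N\ge\bc(S+c)$. Moreover, $g>z/2$ implies $\beta>1/2$, hence $\omega<1/2$ and $t\ge1/(S+c)$. Combining these facts,
\[
e=\frac{s(1-s)z(1-2\lambda\varrho)}{U+c/G}\le s(1-s)zt .
\]
Measure $\theta',\zeta',z',\ell,t,b,u,\delta,e$ in units of $|n|$, and $E$ in units of $n^2$. Then $zt=z\ell-\gamma\le\bar\gamma<1$. Hence
\[
\delta\le0.4,\qquad e\le s(1-s)\bar\gamma,\qquad |u|=1+\delta,\qquad z'=s|u|-1 .
\]
By \eqref{eq:zeta}, $\theta'^2\ge u^2/2$. Consequently,
\[
\bar\gamma\theta'^2+2eu\ge\tfrac12\bar\gamma|u|\,[\delta+(1-2s)^2]\ge\tfrac32\bar\gamma|u|\,\delta(1-2s),
\]
where the last step uses $2\sqrt\delta\ge3\delta$. In addition, $z'^2-(1-2s)|u|(1-\delta)=(1-(1-s)|u|)^2\ge0$. We conclude that
\[
\frac{E}{(1-2s)|u|}\ge\tfrac32\bar\gamma\delta+(2-\bar\gamma)(1-\delta)-0.7(1+\delta)\ge0.3-0.2\delta>0,
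\]
because the middle expression is nonincreasing in $\bar\gamma$ when $\delta\le0.4$.

\medskip\noindent\emph{Case 3: $e\le0$ and $u\ge0$.}
By Lemma~\ref{lem:bounds}(d),
\[
Ku^2-2eu\le K^*[(1-2s)u^2+2\delta u]=K^*[z'^2-(su-\delta)^2]\le K^*z'^2 .
\]
Also $0\le z'\le n$ and $K^*-1-\gamma\le(0.3+0.15z^2)(1-\gamma)$. So
\begin{equation}\label{eq:case3}
E\ge(1-\gamma)\big[\theta'^2-(0.3+0.15z^2)n^2\big].
\end{equation}
By $n=\zeta'+\nu\ell$, \eqref{eq:zeta}, \eqref{eq:j}, and Lemma~\ref{lem:bounds}(b),
\[
n\le\sqrt{2-z^2}\,\theta'+1.411\,\bar\varrho\,\big(\tfrac12z\theta'+\gamma_-n\big).
\]
If $g\ge0$, then $\bar\varrho\le1-\pi/8$ gives $n\le(\sqrt{2-z^2}+0.43z)\theta'$. If $g<0$, then $\lambda\varrho>1$ by \eqref{eq:g}. So $\bar\varrho<1-\pi/4$, and $0.916\,n\le(\sqrt{2-z^2}+0.152z)\theta'$. Since $z\sqrt{2-z^2}\le1$, both bounds imply $n^2\le(2.86-0.81z^2)\theta'^2$. As $(0.3+0.15z^2)(2.86-0.81z^2)<0.93$, \eqref{eq:case3} gives $E>0$.

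\medskip\noindent\emph{Case 4: $e\le0$ and $u<0$.}
Measure $n,\zeta',z',\ell,t,b,u,\delta,e$ and $1/w$ in units of $\theta'$, and $E$ in units of $\theta'^2$. Since $eu\ge0$ and $(1-s)|u|=\delta-z'$,
\[
E\ge1-\gamma+(1+\gamma)z'^2-K^*(\delta-z')^2,\qquad -0.274z^2\le\gamma\le\tfrac12 .
\]
Suppose first that $n\ge0$. Then $0\le n\le z'<\delta\le0.4b$. By \eqref{eq:b}, $b^2\le\frac14+0.04b^2$, so $b<1$. Hence $E\ge\frac12-1.45\cdot0.16>0$.

Now let $n<0$. Then $\zeta'\le n<0$, so $n^2\le2-z^2$. By \eqref{eq:b}, $b^2\le1/2$, and thus $\delta^2\le0.08z^2$. I claim that
\begin{equation}\label{eq:claim}
z|n|b\le0.28+\gamma_-(2-z^2).
\end{equation}
Under (I), $z|n|\le1/2$ and $b^2\le5/16$, which suffices. Under (II), put $\xi=|n|\sin\theta$, so that $z\cos\theta\le1-\xi$. If $g<0$, then \eqref{eq:b} gives
\[
z|n|b\le\xi z\cos\theta+\gamma_-n^2\le\tfrac14+\gamma_-n^2 .
\]
If $g\ge0$, then $t=\ell-g|n|\le\bar\gamma\tan\theta$, and $j\le\cos\theta\,(\cos\theta+g\xi)$ by \eqref{eq:j}. Hence
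\[
z|n|b\le\bar\gamma\xi\,(z\cos\theta+\gamma\xi)\le\bar\gamma\xi\,(1-\bar\gamma\xi)\le\tfrac14 .
\]
This proves \eqref{eq:claim}.

Let $r=\max\{0,-z'\}\le|n|$. Since $0<\delta-z'\le r+\delta$ and $2r\delta\le0.8z|n|b$,
\[
E\ge1-\gamma+(1+\gamma)r^2-K^*\big[r^2+0.224+0.08z^2+0.8\gamma_-(2-z^2)\big].
\]
The right side is affine in $r^2\in[0,2-z^2]$, so it suffices to check the endpoints. At $r=0$, it is at least $0.559-\gamma-2.32\gamma_->0$. At $r^2=2-z^2$, the subtracted term is at most $(1.3+0.15z^2)(2.224-0.92z^2)$, because $1.4(2.224-0.92z^2)\ge0.8K^*(2-z^2)$. The right side is then at least
\begin{multline*}
3-z^2-\gamma_-(1-z^2)-(1.3+0.15z^2)(2.224-0.92z^2)\\
\ge0.1088-0.412\,z^2(1-z^2)\ge0.1088-0.103>0 .
\end{multline*}

Thus $\Delta''>0$ at every critical point in $(0,\infty)$. It follows that $\Delta'$ has at most one zero there, and that it changes sign from negative to positive at such a zero. \qed

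\subsection{Proof of Proposition \ref{prop:interior}}

By Proposition~\ref{prop:main}, it suffices to determine the sign in \eqref{eq:sign} at $w=0$ and for large $w$. At each end, label the parties so that $m\ge0$. Then $-0.274\zeta\le g\le\zeta$, including when $z=0$. Put $a=\max\{a_va_i,-a_va_i/3\}$, so that the hypothesis reads $a<P$.

At $w=0$, we have $\zeta=a_v$, $\ell=0$, $n=2\sigma_ia_i/\sigma_v$, and $t\ge1/A>1/(V+1)$. Hence $gn\le2\sigma_ia/\sigma_v<t$, and $\Delta'(0)<0$.

For large $w$, write
\[
\ell+gn-t=\Big(\ell-\frac1w\Big)+\Big(\frac1w-t\Big)+g\nu\ell+g\zeta'
\]
and multiply by $w^2$. The first term becomes $-w\cos^2\theta$, which tends to zero. The second is at least $(V+\frac34c)\,w/B$, and $w/B\to1$. The third is at least $-0.39c$, because $\nu\le1.411c/w$ and $\ell\le1/w$. For the fourth, note that $\zeta\to a_i$ and $w^2\zeta'\to-a_v\sigma_v/(2\sigma_i)$. So the lower limit of the sum is at least $V-a\sigma_v/(2\sigma_i)>0$. Thus $\Delta$ eventually increases, and it is U-shaped.

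Finally, let $a_va_i\ne0$, say $a_v>0$. The equilibrium at $w=0$ does not depend on $\sigma_i$. If $ga_i>0$ there, then $\Delta'(0)>0$ for large $\sigma_i$, and $\Delta$ is strictly increasing by Proposition~\ref{prop:main}. Both signs of $g$ can be arranged, by \eqref{eq:system}, \eqref{eq:g}, and Lemma~\ref{lem:bounds}(a). If $\sigma_v=1$ and $V\to\infty$, then $c,s,\varrho\to0$ and $g\to a_v>0$. If $V=1$ and $\sigma_v\to\infty$, then $x,y,\varrho\to1$, $s\to0$, and $g\to a_v-\Gamma(a_v)<0$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Multiply $V$, $\sigma_v$, $\mu_v$, and $w$ by $T>0$. This leaves $a_v$, $a_i$, and $\theta$ unchanged, and multiplies $S$, $\sigma$, and $m$ by $T$. As $T\to\infty$, the solution of \eqref{eq:system} converges, for each $w$, to that of
\begin{equation}\label{eq:limit}
Sx/\bx=\sigma M_-,\qquad Sy/\by=\sigma M_+,\qquad \sigma z=m .
\end{equation}
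It therefore suffices to find parameters for which $(x+y)/2$ in \eqref{eq:limit} has a strict local maximum at some $w>0$. The two strict inequalities in the proposition then hold for large $T$.

System \eqref{eq:limit} is \eqref{eq:system} without the terms $c^2$, $cx$, $cy$, and $cd$. The computation in Steps 2 and 3 applies with $k_L=S/\bx^2$ and $k_R=S/\by^2$. Now $U=A=B=N=N_L=N_R=S$ and $s=\delta=e=0$, so that
\[
\varrho=\frac{\bx+\by}{\by/x+\bx/y},\qquad g=z-\Gamma\varrho,\qquad K=\varrho C,
\]
with $C$ given by the last expression in \eqref{eq:C}. Write $\zeta_\theta=\zeta'/\theta'$. A point $w>0$ is critical if and only if
\begin{equation}\label{eq:tangent}
w/S=\sin^2\theta+g\zeta_\theta\sin\theta\cos\theta .
\end{equation}
The second derivative there has the sign of
\[
E/\theta'^2=1-\gamma+(1+\gamma-\varrho C)\,\zeta_\theta^2 .
\]

Fix $\theta\in(0,\pi/2)$ with $z=\zeta\ge0$. Since $\varrho$ lies between $x$ and $y$, it takes every value in $(0,1)$ as $\sigma/S$ varies. Any pair $(\theta,\varrho)$ for which the right side of \eqref{eq:tangent} lies in $(0,1)$ thus occurs at a critical point. Indeed, set $w$ equal to that number and $V=1-w$, choose $\sigma$ to obtain $\varrho$, and let $\sigma_v=\sigma\cos\theta$ and $\sigma_i=\sigma\sin\theta/(2w)$. It remains to find such a pair with $E<0$. In cases (i) and (iii), label the parties so that $a_v,a_i\ge0$.

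\medskip\noindent(i) Take $\tan\theta=a_i/a_v$. Then $\zeta_\theta=0$ and $z^2=a_v^2+a_i^2>1$. The right side of \eqref{eq:tangent} is $\sin^2\theta$. For small $\varrho$ we have $\gamma>1$, so $E<0$.

\medskip\noindent(ii) Take $\theta$ with $\zeta=0$. Then $g=0$, $C=4/\pi$, and $\zeta_\theta^2=a_v^2+a_i^2$. The right side of \eqref{eq:tangent} is again $\sin^2\theta$. For $\varrho$ near one,
\[
E/\theta'^2=1-(4\varrho/\pi-1)(a_v^2+a_i^2)<0 .
\]

\noindent(iii) Take $\theta$ with $z=9/4$, so that $\zeta_\theta\ne0$. Here $\phi=0.031739\ldots$ and $\bP=0.012224\ldots$, which give $2.56<\Gamma<2.57$ and $2\Pi>0.16$. At $\varrho_0=(z-1/z)/\Gamma\in(0.7,0.71)$, we have $\gamma=1$ and $C>2.88$. So $\varrho_0C>2$ and $E<0$. For $\varrho$ slightly above $\varrho_0$, we still have $E<0$, and $0<\gamma<1$. The right side of \eqref{eq:tangent} equals $\sin^2\theta+\gamma\cos^2\theta$ if $a_v=0$, and $(1-\gamma)\sin^2\theta$ if $a_i=0$. Both lie in $(0,1)$.

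\medskip
The last two statements of the proposition follow from (i) and Proposition~\ref{prop:main}. \qed

\subsection{Proof of Proposition \ref{prop:front}}

In Step 1 of the proof of Proposition~\ref{prop:main}, the argument up to and including \eqref{eq:diff} does not use $\zeta^*\le1$. It shows that $z$ increases in $m$, and that $x$ decreases and $y$ increases with $z$. So both platforms increase in $m=\mu_v+w(2\mu_i-1)$. It also shows that $d=p_L^*+p_R^*-1$, $z$, and $m$ have the same sign. \qed

\end{document}
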